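# Tightening the Loop: A Minimax-Tight, Hardware-Calibrated Cost Model for Training Hybrid Quantum Neural Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Hardware-aware architecture search for hybrid quantum–classical neural networks (HQNNs) needs to know how much device time a gradient takes. The analytical model of Kashif, Marchisio and Shafique charges two runs per parameter, times a noise penalty that is exponential in the gate count, and it guarantees no accuracy. The parameter-shift rule behind it uses $P^2/\varepsilon^2$ shots to estimate a gradient with $P$ components to root-mean-square error $\varepsilon$.

We give a cost model with proved upper and lower bounds, computed from the calibrated dephasing rate $p_j$ of each rotation. For a common fixed rate $p$, the optimal number of shots for the gradient of the noisy circuit is

$$\Theta\!\left(\frac1{\varepsilon^2}\min\Big\{P^2,\ \frac{P^{3/2}\ln^{3/2}(1/\varepsilon)}{\sqrt p}\Big\}\right).$$

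Noise therefore lowers the exponent of $P$ from $2$ to $3/2$. For unequal rates, $P^{3/2}/\sqrt p$ becomes $(\sum_jp_j^{-1/3})^{3/2}$. The estimator that attains the bound changes only rotation angles, while the lower bound also covers adaptive black-box protocols with ancillas and quantum memory. On average over random angles, the cost falls further, to linear in $P$. The savings are asymptotic, and we report no experiments.

## 1 Introduction

Neural architecture search (NAS) is guided by its cost metric. For HQNNs, Kashif, Marchisio and Shafique [1] replaced floating-point counts by device time. Their Hyb-HANAS framework prices a quantum layer at

$$T=N_{\rm steps}\cdot 2N_{\rm params}\cdot\frac{T_{\rm gate}}{1-p_{\rm fail}},\tag{1}$$

where $T_{\rm gate}$ is the transpiled gate time and $p_{\rm fail}$ is the probability of at least one fault. They validate $T_{\rm gate}$ against a scheduler. The factors for gradients and noise come with no statistical guarantee.

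**State-of-the-art** in gradient estimation for general noisy circuits is quadratic in $P$. The parameter-shift rule [2, 3] remains valid under angle-independent noise [4] and uses $P^2/\varepsilon^2$ shots. Coyle et al. [5] unify it with simultaneous perturbation (SPSA) [6] and find that the dependence on $P$ reappears in the variance. B. Li et al. [7] derive a quadratic cost for unbiased estimators and leave open whether biased ones can lower the exponent. Faster methods need special circuit structure [8], or use shadow tomography with coherent, noiseless access to a known circuit [9, 10]. *We show that a slightly biased estimator lowers the exponent on every circuit with a dephasing floor, and we find the best possible exponent.*

On the NAS side, later work uses floating-point proxies [11] or first-principles timing estimates for photonic devices [12]. *To our knowledge, no earlier HQNN cost model is proved to be both achievable and, up to constants, unavoidable.*

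### 1.1 Motivational Analysis

The penalty in (1) does not track the cost of a gradient. It grows exponentially with circuit size, yet $P^2/\varepsilon^2$ shots suffice for the gradient of the noisy circuit at any noise level. If the goal is instead to resolve a signal damped by the fidelity $1-p_{\rm fail}$, the overhead is the square of that penalty [13].

The following heuristic, which the proofs do not use, suggests that noise can help. Shift every angle at once by a random $\pm\alpha$. Each shot then informs every derivative, with variance about $\alpha^{-2}$, but the shifts act as about $P\alpha^2/4$ extra phase flips. A noiseless circuit may react to a single flip. This forces $\alpha^2\lesssim1/P$ and gives the quadratic cost. In a noisy circuit the number of flips already fluctuates by $\sqrt{pP}$, so $\alpha^2\approx\sqrt{p/P}$ should go almost unnoticed. A similar square-root margin underlies sample amplification in statistics [14].

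*In summary, calibration data should determine how strongly all angles can be perturbed together, and hence how many shots a gradient costs.*

### 1.2 Our Contributions

- **Tight quantum cost model.** We determine the minimax shot count for arbitrary dephasing rates, up to a universal constant at small $\varepsilon$ and a logarithmic factor otherwise (**Sec. 2.3**).
- **Subquadratic gradient estimation.** An estimator without ancillas or extra gates attains this count (**Sec. 3, 4.1**).
- **Optimality against general protocols.** Adaptivity, ancillas and quantum memory cannot improve it in the black-box model (**Sec. 4.2**).
- **Linear cost at random angles.** The same estimator needs only $O(P)$ shots on average over the angles, at fixed noise and accuracy (**Sec. 4.3**).

## 2 Accuracy-Aware Time-Based Cost Modeling

### 2.1 Need for an Accuracy Target

A shot count is meaningful only together with the accuracy it buys. We consider circuits with $P$ rotations $e^{-i\theta_jG_j/2}$, where each $G_j$ is a Pauli string. Arbitrary $\theta$-independent channels act between them, so resets and mid-circuit measurements are allowed. One shot returns $y\in[-1,1]$ with mean $f(\theta)$. The task is to output $\hat g$ with

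$$\mathbb E\|\hat g-\nabla f(\theta)\|_2^2\le\varepsilon^2.\tag{2}$$

Here $f$ is the output of the noisy device, which is also what parameter shift differentiates on hardware. In an HQNN with measured signs $z_i$ and backpropagated weights $w_i$, take $y=\sum_iw_iz_i/\|w\|_1$. Encoding angles count towards $P$ when the classical front end is trained.

A *protocol* knows $\theta$, the generators and the noise rates defined below. It does not know the initial state, the intermediate channels or the final measurement. In each shot it may replace rotation $j$ by any operation on the qubits of $G_j$ and a private noiseless memory, and it receives $y$. The memory persists across shots. Let $N^*$ be the least number of shots with which (2) can be guaranteed for all circuits with the given rates and all $\theta$.

### 2.2 From Calibration Data to Dephasing Rates

We assume that rotation $j$ is followed by the channel

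$$\mathcal D_{p_j}(\rho)=(1-p_j)\rho+p_jG_j\rho G_j,\qquad 0\le p_j\le\tfrac14,$$

which the protocol cannot bypass. All other noise, including any excess dephasing, belongs to the next channel. Lower estimates of the rates are therefore enough, and $p_j=0$ is always admissible. Two standard noise models give the rates directly.

- A $Z$ rotation followed by thermal relaxation for time $t$ admits $p_j=\min\{\frac14,\frac12(1-e^{-t/T_\phi})\}$, where $1/T_\phi=1/T_2-1/(2T_1)$. This is because pure dephasing commutes with amplitude damping.
- Single-qubit depolarizing noise with error probability $r\le\frac12$ admits $p_j=r/(3-2r)$ about any Pauli axis. Factoring out this dephasing leaves a Pauli channel with nonnegative probabilities.

### 2.3 Analytical Quantum Cost Model

Sort the rates so that $p_1\le\dots\le p_P$, and put $\Delta=\min\{P,1/(2p_1)\}\ge 1$. Let $\tau$ be the duration of one shot of the transpiled circuit, including routing, readout and reset. Let $N_{\rm steps}$ count gradient evaluations.

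> **Algorithm 1: Calibrated cost model** (for $0<\varepsilon<1$)
>
> 1. **Extrapolation order.** Set $K=\lceil\ln(4\sqrt\Delta/\varepsilon)/1.7\rceil$.
> 2. **Noise sums.** For $0\le a<P$, set $S_a=\sum_{j>a}p_j^{-1/3}$ and $\beta_a=\sqrt5\,(KS_a)^{3/4}$.
> 3. **Candidate costs.** Set $C_P=P^2$. For each $a<P$ with $K\le S_a<\infty$, set $C_a=\frac43(a+\beta_a)^2$.
> 4. **Shots per gradient.** Set $N_{\rm cal}=\lfloor\min_aC_a/\varepsilon^2\rfloor+2$.
> 5. **Training time.** Return $T_{\rm quantum}=\tau\,N_{\rm cal}\,N_{\rm steps}$.

To state the guarantee, define

$$\Phi_L=\min_{A\subseteq\{1,\dots,P\}}\Big\{|A|^2+\Big(L\sum_{j\notin A}p_j^{-1/3}\Big)^{3/2}\Big\},\qquad L_-=\ln\frac1{72\varepsilon},\qquad L_+=\ln\frac{\sqrt\Delta}{\varepsilon}.$$

**Theorem 1.** *For every $0<\varepsilon<1$, the estimator of Sec. 3 satisfies (2) with at most $N_{\rm cal}$ shots. For $\varepsilon\le1/200$ and all rates,*

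$$\frac{\Phi_{L_-}}{4400\,\varepsilon^2}\ \le\ N^*\ \le\ N_{\rm cal}\ \le\ \frac{9\,\Phi_{L_+}}{\varepsilon^2}.$$

Since $\Phi_{L_+}\le(L_+/L_-)^{3/2}\Phi_{L_-}$, the outer terms differ by a factor $O\big((1+\ln\Delta/\ln(1/\varepsilon))^{3/2}\big)$. This factor is a universal constant when $\varepsilon\le1/\Delta$. For a fixed noise floor $p_1>0$, it is bounded independently of $P$ and $\varepsilon$.

For equal rates, either $A$ or its complement has at least $P/2$ elements. Hence $\Phi_L$ is within a factor $4$ of $\min\{P^2,(LP)^{3/2}/\sqrt p\}$.

## 3 Proposed Estimation Framework

The estimator combines random simultaneous shifts [6] with extrapolation in the strength of injected noise [15] at Chebyshev nodes [16, 17]. Its weights are those of the equidistant shift rule [18] after a change of variable. The new elements are the choice of shift sizes from the device's own noise and the analysis that justifies it. The extrapolation stops at the device's noise level and does not continue to zero noise.

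### 3.1 Phase 1: Configuration

Take the minimizing $a$ in Algorithm 1. If $a=P$, run Phase 2A with $\lceil P^2/\varepsilon^2\rceil$ shots and skip Phase 2B. Otherwise put $A=\{1,\dots,a\}$, $B=\{a+1,\dots,P\}$, $S=S_a$ and $\beta=\beta_a$, and set

$$N_A=\Big\lceil\frac{4a(a+\beta)}{3\varepsilon^2}\Big\rceil,\qquad N_B=\Big\lceil\frac{4\beta(a+\beta)}{3\varepsilon^2}\Big\rceil,\qquad q_j=\frac14\sqrt{\frac KS}\;p_j^{1/3}\quad(j\in B).$$

Since $K\le S$, we have $q_j\le1/5$. For $i=1,\dots,K$ define

$$x_i=\frac{(2i-1)\pi}{4K},\qquad u_i=\sin^2x_i,\qquad c_i=\frac{(-1)^{i-1}\cot x_i}{K},\qquad \nu_i=\frac1{2K^2u_i}.$$

Lemma 2 shows that the $\nu_i$ sum to one.

### 3.2 Phase 2: Sampling

**Phase 2A: single shifts.** In each of $N_A$ shots, draw $j\in A$ and $s=\pm1$ uniformly. Shift $\theta_j$ by $s\pi/2$. Record the vector with entry $asy$ at position $j$ and zeros elsewhere.

**Phase 2B: simultaneous shifts.** In each of $N_B$ shots, draw $i$ with probability $\nu_i$, and draw independent uniform signs $s_j$ for $j\in B$. Shift every $\theta_j$ with $j\in B$ by $s_j\alpha_j(u_i)$, where $\alpha_j(u)=2\arcsin\sqrt{uq_j}$. Record

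$$H_j=\frac{c_i\,s_j\,y}{\nu_i\sin\alpha_j(u_i)},\qquad j\in B.$$

### 3.3 Phase 3: Post-processing and Search

The averages of the two sets of records give $\hat g_A$ and $\hat g_B$. Within NAS, Algorithm 1 replaces (1), and the classical cost model and search loop of [1] can be kept. Evaluating a candidate takes $O(P\log P)$ arithmetic operations. If $\varepsilon\le\min\{1/200,1/\Delta\}$ for all candidates, each reported time is within a universal factor of the minimax time $\tau N^*N_{\rm steps}$.

## 4 Results and Discussion

### 4.1 Cost Model Validation: Achievability

For $0<u\le1$, let $\Gamma_j(u)=\mathbb E[s_jy]/\sin\alpha_j(u)$ under the shifts $s_k\alpha_k(u)$, $k\in B$. Put $V=2\sum_{k\in B}q_k^2/p_k$. Our choice of $q$ gives $V=K/8$.

**Lemma 1.** *$\Gamma=(\Gamma_j)_{j\in B}$ is a polynomial with $\Gamma_j(0)=\partial_jf$. For all complex $z$,*

$$|\Gamma_j(z)|^2\le e^{V|z|^2},\qquad\|\Gamma(z)\|_2^2\le\Delta\,e^{V|z|^2}.$$

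*Proof.* Let $\mathcal U(\delta)$ be the channel of a rotation by $\delta$ about $G$, and let $\mathcal C\rho=-\frac i2[G,\rho]$. Since $G^2=1$,

$$\mathcal U(\delta)\rho=\cos^2\tfrac\delta2\;\rho+\sin^2\tfrac\delta2\;G\rho G+\sin\delta\;\mathcal C\rho.$$

It follows that

$$\mathcal D_p=(1-2p)\,\mathcal U(0)+p\,\mathcal U(\tfrac\pi2)+p\,\mathcal U(-\tfrac\pi2),\qquad \mathcal D_p\mathcal C=\tfrac{1-2p}2\big[\mathcal U(\tfrac\pi2)-\mathcal U(-\tfrac\pi2)\big].\tag3$$

For $\xi\in\{0,\pm1\}^B$, let $F(\xi)\in[-1,1]$ be the mean output when each $\mathcal D_{p_k}$ with $k\in B$ is replaced by $\mathcal U(\xi_k\pi/2)$. Let $\mu$ be the product measure that gives $\xi_k=0,1,-1$ the probabilities $1-2p_k,\,p_k,\,p_k$.

At a site $k\ne j$, averaging over $s_k$ changes the dephasing rate to $p_k+uq_k(1-2p_k)$. By (3), this multiplies $\mu$ by $1+uq_k\chi_k$, where

$$\chi_k=\begin{cases}-2,&\xi_k=0,\\ (1-2p_k)/p_k,&\xi_k=\pm1.\end{cases}$$

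Direct calculation gives $\mathbb E_\mu\chi_k=0$ and $\mathbb E_\mu\chi_k^2=2(1-2p_k)/p_k\le2/p_k$.

At site $j$, averaging with weight $s_j/\sin\alpha_j$ inserts $\mathcal D_{p_j}\mathcal C$, which is the same map that $\partial_j$ inserts. Hence

$$\Gamma_j(z)=\mathbb E_\mu[F\varphi_j],\qquad\varphi_j=\frac{(1-2p_j)\,\xi_j}{2p_j}\prod_{k\in B\setminus\{j\}}(1+zq_k\chi_k),$$

and $\Gamma_j(0)=\partial_jf$.

The product has squared $L^2(\mu)$ norm at most $\prod_k(1+2|z|^2q_k^2/p_k)\le e^{V|z|^2}$. The prefactor is independent of the product. Its $L^1$ norm is at most $1$, and its squared $L^2$ norm is at most $1/(2p_j)$. The $L^1$ bound gives the first claim, and hence $\|\Gamma(z)\|^2\le Pe^{V|z|^2}$.

Each $\varphi_j$ is odd in $\xi_j$ and even in the other coordinates, so the $\varphi_j$ are orthogonal. Bessel's inequality and $|F|\le1$ give $\|\Gamma(z)\|^2\le e^{V|z|^2}/(2p_1)$. ∎

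**Lemma 2.** *We have $\sum_i1/u_i=2K^2$. For every polynomial $\Gamma$ with values in a Hilbert space,*

$$\Big\|\Gamma(0)-\sum_ic_i\Gamma(u_i)\Big\|\le2e^{-2.29K}\max_{|z|=3}\|\Gamma(z)\|.$$

*Proof.* Let $\omega(z)=\mathsf T_K(1-2z)$, where $\mathsf T_K$ is the Chebyshev polynomial. Then $\omega(\sin^2x)=\cos2Kx$, so $\omega(z)=\prod_i(1-z/u_i)$. Thus $\sum_i1/u_i=-\omega'(0)=2K^2$. Differentiating the cosine identity gives $c_i=-1/(u_i\omega'(u_i))$. By the residue theorem,

$$\Gamma(0)-\sum_ic_i\Gamma(u_i)=\frac1{2\pi\mathrm i}\oint_{|z|=3}\frac{\Gamma(z)}{z\,\omega(z)}\,dz.$$

On the contour, $|\omega(z)|\ge\prod_i(3/u_i-1)=\mathsf T_K(5)\ge\frac12(5+\sqrt{24})^K\ge\frac12e^{2.29K}$. ∎

**Proof of the upper bounds in Theorem 1.** A record from Phase 2A is unbiased and has squared norm at most $a^2$. This settles the case $a=P$.

A record from Phase 2B has mean $\sum_ic_i\Gamma(u_i)$. By Lemmas 1 and 2 with $V=K/8$, its bias has norm at most

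$$2\sqrt\Delta\,e^{(9/16-2.29)K}\le2\sqrt\Delta\,e^{-1.7K}\le\varepsilon/2.$$

Since $\sin^2\alpha_j(u)=4uq_j(1-uq_j)$,

$$\mathbb EH_j^2\le\sum_i\frac{c_i^2}{\nu_i\sin^2\alpha_j(u_i)}\le\frac{\sum_i\cot^2x_i}{2q_j(1-q_j)}\le\frac{K^2}{q_j(1-q_j)}.\tag4$$

Summing over $B$ with $q_j\le1/5$ gives $\mathbb E\|H\|^2\le5(KS)^{3/2}=\beta^2$. The mean squared error is therefore at most

$$\frac{a^2}{N_A}+\frac{\beta^2}{N_B}+\frac{\varepsilon^2}4\le\varepsilon^2,$$

where the first term is absent if $a=0$. Also $N_A+N_B\le N_{\rm cal}$.

Now let $\varepsilon\le1/200$. Then $L_+\ge5$, which implies $K\le L_+$. The minimum in $\Phi_{L_+}$ is attained at some prefix $\{1,\dots,a\}$. There are three cases.

- If $a=P$, then $C_P=\Phi_{L_+}$.
- If $a<P$ and $K\le S_a$, Cauchy–Schwarz gives $C_a\le8\big(a^2+(KS_a)^{3/2}\big)\le8\Phi_{L_+}$.
- If $a<P$ and $K>S_a$, then $(P-a)^2\le S_a^3\le(KS_a)^{3/2}$, so $C_P\le2\Phi_{L_+}$.

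Hence $N_{\rm cal}\le8\Phi_{L_+}/\varepsilon^2+2\le9\Phi_{L_+}/\varepsilon^2$. ∎

### 4.2 Cost Model Validation: Optimality

We construct circuits whose signal fades as soon as a protocol injects more phase flips than the noise can hide. The fading profile is the Kaiser window transform [19]. We then apply a weighted channel-extension argument of the kind in [20] and a van Trees inequality [21], both proved here in the form we need.

Throughout, $L=L_-\ge1$, $\kappa=e^{-L}/2=36\varepsilon$ and $\eta_j=1-2p_j\ge\frac12$.

**Step 1: weights.** There are weights $0<\gamma_j\le L^{-2}$ such that, with $W=L\sum_j\sqrt{\gamma_j}$,

$$\sum_jp_j\gamma_j^2\le\frac1{3L},\qquad\Phi_L\le\sqrt3\,W^2.\tag5$$

If $\gamma_j\equiv L^{-2}$ satisfies the first inequality, use it. Then $W=P$ and $\Phi_L\le P^2$.

Otherwise put $\gamma_j=\min\{L^{-2},\lambda p_j^{-2/3}\}$, with $\lambda>0$ chosen by continuity to give equality. Summing $p_j\gamma_j^2\le\lambda^{3/2}\sqrt{\gamma_j}$ gives $\lambda^{-3/2}\le3W$. Let $A=\{j:\gamma_j=L^{-2}\}$ and $S=\sum_{j\notin A}p_j^{-1/3}$, so that $W=|A|+L\sqrt\lambda\,S$. Then

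$$\Phi_L\le|A|^2+(W-|A|)^{3/2}\lambda^{-3/4}\le|A|W+\sqrt3\,(W-|A|)W\le\sqrt3\,W^2.$$

**Step 2: a window that can be read through the noise.** For $t\ge0$ let

$$h(t)=\frac{\sin\big(L\sqrt{t(t+1)}\big)}{L\sqrt{t(t+1)}}.$$

Then $h(0)=1$, $|h|\le1$ and

$$h(t)^2\le\min\Big\{1,\frac1{L^2t}\Big\}\le\frac2{1+L^2t}.\tag6$$

**Lemma 3.** *For each set $I$ of sites there is $\psi_I:\{0,1\}^I\to[-e^L,e^L]$ such that*

$$\mathbb E\,\psi_I(x\oplus e)=h\Big(\sum_{k\in I}\gamma_kx_k\Big)\quad\text{for all }x\in\{0,1\}^I,$$

*where the bits $e_k$ are independent with means $p_k$.*

*Proof.* For $m$ uniform on the unit sphere of $\mathbb R^3$, we have $\mathbb Ee^{v\cdot m}=\sinh\sqrt{v\cdot v}\,/\sqrt{v\cdot v}$. This holds for real $v$ by rotation invariance, and for complex $v$ by analytic continuation. Taking $v=(L/2,\,0,\,\mathrm iL(t+\frac12))$ gives

$$h(t)=\mathbb E_m\big[e^{L(m_1+\mathrm im_3)/2}\,e^{\mathrm iLm_3t}\big].$$

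Put $\zeta_k=e^{\mathrm iLm_3\gamma_k}$ and $r_k=p_k/\eta_k$, and define

$$\phi_k(0)=1+r_k(1-\zeta_k),\qquad\phi_k(1)=\zeta_k+r_k(\zeta_k-1).$$

Substitution gives $\mathbb E\,\phi_k(x_k\oplus e_k)=\zeta_k^{x_k}$. Both values of $\phi_k$ have squared modulus

$$1+r_k(1+r_k)|1-\zeta_k|^2\le1+3p_kL^2\gamma_k^2,$$

where we used $p_k\le\frac14$. By (5), $|\prod_{k\in I}\phi_k|\le e^{L/2}$. So

$$\psi_I(x)=\operatorname{Re}\,\mathbb E_m\Big[e^{L(m_1+\mathrm im_3)/2}\prod_{k\in I}\phi_k(x_k)\Big]$$

has both required properties. ∎

**Step 3: the hard circuits.** Each circuit is one layer of rotations followed by a classical head, which depends on a hidden vector $b\in\mathbb R^P$ with $\|b\|_2\le1$.

Prepare $|+\rangle^{\otimes P}$ and let $G_j=Z_j$. After the dephasing, draw a uniformly random subset $I$. Measure $X$ on $I$ to obtain bits $x$, with $0$ for $|+\rangle$. Measure $Y$ outside $I$ to obtain signs $\sigma_j$. Output $y=\pm1$ with conditional mean

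$$\kappa\,\psi_I(x)\,\sin\Big(\sum_{j\notin I}b_j\sigma_j\Big)\in[-\tfrac12,\tfrac12].$$

Let $n_k=(1-X_k)/2$ and $t_I=\sum_{k\in I}\gamma_kn_k$. Dephasing flips outcome $k$ with probability $p_k$. By Lemma 3, dephasing and readout together form the measurement $E_\pm=(1\pm O_b)/2$, where

$$O_b=\kappa\,\mathbb E_I\Big[h(t_I)\,\operatorname{Im}\prod_{j\notin I}(\cos b_j+\mathrm i\eta_j\sin b_j\,Y_j)\Big],\qquad\|O_b\|\le\kappa.$$

Here $\operatorname{Re}$ and $\operatorname{Im}$ of an operator denote its Hermitian real and imaginary parts. The protocol touches qubit $j$ only before its dephasing. Any shot therefore prepares a state of the $P$ qubits, possibly entangled with the memory, and applies this measurement.

Without intervention, $\langle n_k\rangle=\sin^2(\theta_k/2)$ and $\langle Y_k\rangle=\sin\theta_k$. The gradient at $\theta=0$ is thus

$$g_j(b)=\frac\kappa2\,\eta_j\sin b_j\prod_{k\ne j}\frac{1+\cos b_k}2,\qquad\text{and}\qquad\frac{\partial g_j}{\partial b_j}\ge\frac\kappa4\Big(1-\frac{\|b\|^2}2\Big)\ge\frac\kappa8.\tag7$$

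**Step 4: the information in one shot.** Let $\Xi_{j,I}$ be the product in $O_b$ with factor $j$ removed. It has norm at most $1$. Since $Y_j=Y_jn_j+n_jY_j$, we can write $\partial O_b/\partial b_j=Q_j+Q_j^\dagger$ with

$$Q_j=\kappa\,\mathbb E_I\Big[\mathbf 1_{j\notin I}\,h(t_I)\Big(\eta_j\cos b_j\;Y_jn_j\operatorname{Re}\Xi_{j,I}-\tfrac12\sin b_j\,\operatorname{Im}\Xi_{j,I}\Big)\Big].$$

The operators $h(t_I)$, $Y_jn_j$ and $\Xi_{j,I}$ act on disjoint qubits. Convexity of the squared norm gives

$$Q_j^\dagger Q_j\preceq2\kappa^2\Big(\mathbb E_I\big[\mathbf 1_{j\notin I}\,n_j\,h(t_I)^2\big]+\frac{b_j^2}4\Big).$$

The map $I\mapsto I\cup\{j\}$ is a bijection from the sets without $j$ to the sets with $j$. Therefore

$$\sum_j\gamma_j\,\mathbb E_I\big[\mathbf 1_{j\notin I}\,n_jh(t_I)^2\big]=\mathbb E_I\sum_{j\in I}\gamma_jn_j\,h(t_{I\setminus\{j\}})^2.$$

These operators are diagonal in the $X$ basis. Take a basis state on which $t_I$ has value $t$. If $t=0$, the inner sum vanishes. Otherwise, for each $j\in I$ with $n_j=1$, inequality (6) and $\gamma_j\le L^{-2}$ give $h(t-\gamma_j)^2\le2/(L^2t)$. The inner sum is then at most $2/L^2$. Using also $\sum_j\gamma_jb_j^2\le L^{-2}$, we obtain

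$$\sum_j\gamma_jQ_j^\dagger Q_j\preceq\frac{9\kappa^2}{2L^2}.\tag8$$

**Step 5: the information in $N$ shots.** Purify the protocol and represent one readout by the isometry $M$ below. Define $M_j'$ alongside it:

$$M=\sum_\pm|\pm\rangle|\pm\rangle\otimes E_\pm^{1/2},\qquad M_j'=\sum_\pm|\pm\rangle|\pm\rangle\otimes\big(\pm\tfrac12E_\pm^{-1/2}Q_j\big).$$

The protocol receives the first outcome register. The second register and the measured qubits go to the environment. Since $\partial_{b_j}E_\pm=\pm(Q_j+Q_j^\dagger)/2$, the derivative of the readout channel is

$$\rho\mapsto\operatorname{Tr}_{\rm env}\big(M_j'\rho M^\dagger+M\rho M_j'^\dagger\big).$$

Moreover,

$$M^\dagger M_j'=0,\qquad M_j'^\dagger M_j'=Q_j^\dagger(1-O_b^2)^{-1}Q_j\preceq1.04\,Q_j^\dagger Q_j,$$

because $\kappa\le1/(2e)$.

Let $\Psi$ be the final pure state. Let $\Psi_j'$ be the sum of the $N$ vectors obtained by replacing one use of $M$ by $M_j'$. For any bounded observable $\hat G$ on the protocol's registers, the product rule gives

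$$\partial_{b_j}\langle\hat G\rangle=2\operatorname{Re}\langle\Psi|\hat G|\Psi_j'\rangle.$$

Because $M^\dagger M_j'=0$, the $N$ vectors are orthogonal to each other and to $\Psi$. The state entering each readout does not depend on $j$, so (8) yields

$$\sum_j\gamma_j\|\Psi_j'\|^2\le\frac{5N\kappa^2}{L^2}.\tag9$$

**Step 6: averaging over $b$.** Draw the $b_j$ independently with densities $w_j^{-1}\cos^2(\pi b_j/2w_j)$ on $[-w_j,w_j]$, where $w_j^2=L\sqrt{\gamma_j}/W$. Then $\|b\|\le1$. The joint density $\varrho$ satisfies $\mathbb E(\partial_{b_j}\ln\varrho)^2=\pi^2/w_j^2$.

Clipping the estimates to $[-1,1]$ cannot increase their error. After a dilation, they are the outcomes of commuting bounded observables $\hat G_j$. Put $R_j=\mathbb E_b\|(\hat G_j-g_j)\Psi\|^2$. A protocol that satisfies (2) has $\sum_jR_j\le\varepsilon^2$.

The density vanishes on the boundary, so $\int\partial_{b_j}\big[\varrho\,(\langle\hat G_j\rangle-g_j)\big]\,db=0$. With $\langle\Psi|\Psi_j'\rangle=0$, this reads

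$$\mathbb E_b\,\partial_{b_j}g_j=\mathbb E_b\operatorname{Re}\big\langle(\hat G_j-g_j)\Psi\ \big|\ (\partial_{b_j}\ln\varrho)\Psi+2\Psi_j'\big\rangle.$$

By (7) and Cauchy–Schwarz,

$$\frac\kappa8\le\sqrt{R_j}\,\Big(\frac{\pi^2}{w_j^2}+4\,\mathbb E_b\|\Psi_j'\|^2\Big)^{1/2}.$$

Multiply by $\sqrt{\gamma_j}$, sum over $j$ and apply Cauchy–Schwarz again. With $\sum_j\gamma_j/w_j^2=W^2/L^2$ and (9), we get

$$\frac{\kappa^2W^2}{64}\le\varepsilon^2\big(\pi^2W^2+20N\kappa^2\big).$$

Substituting $\kappa=36\varepsilon$ gives $N\ge W^2/(2500\,\varepsilon^2)$. By (5), $N\ge\Phi_L/(4400\,\varepsilon^2)$. This completes the proof of Theorem 1. ∎

### 4.3 Results at Random Angles

Candidate networks are often initialized at random angles. On average over such angles, much larger shifts are safe. The reason is the damping of Fourier coefficients by noise, which has also been used for classical simulation [22].

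**Theorem 2.** *Suppose all $p_j>0$ and $\theta$ is uniform on $[0,2\pi)^P$. Run Phase 2B on all sites, with $K$ as in Algorithm 1, $q_j=p_j/6$ and*

$$N=\Big\lceil\frac{9K^2}{\varepsilon^2}\sum_j\frac1{p_j}\Big\rceil$$

*shots. Then every circuit satisfies $\mathbb E_\theta\,\mathbb E\|\hat g-\nabla f(\theta)\|^2\le\varepsilon^2$.*

*Proof.* With the channels $\mathcal D_{p_j}$ removed, the mean output is a bounded trigonometric polynomial $\sum_{m\in\{0,\pm1\}^P}F_me^{\mathrm im\cdot\theta}$, so $\sum_m|F_m|^2\le1$. Dephasing multiplies $F_m$ by $\eta_k=1-2p_k$ for each $k$ with $m_k\ne0$. Averaging over $s_k$ multiplies it by $\cos\alpha_k=1-2uq_k$. Thus

$$\Gamma_j(z)=\sum_m\mathrm im_j\,\eta_j\,F_me^{\mathrm im\cdot\theta}\prod_{k\ne j:\ m_k\ne0}\eta_k(1-2zq_k).$$

For $|z|=3$ we have $\eta_k|1-2zq_k|\le(1-2p_k)(1+p_k)\le1-p_1$, and also $\eta_j\le1-p_1$. Parseval's identity gives

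$$\mathbb E_\theta\|\Gamma(z)\|^2\le\max_{0\le d\le P}d(1-p_1)^{2d}\le\Delta.$$

Lemma 2, applied in $L^2(d\theta;\mathbb C^P)$, bounds the mean squared bias by $\varepsilon^2/4$. By (4), the variance is at most $6.3K^2\sum_jp_j^{-1}/N\le3\varepsilon^2/4$. ∎

### 4.4 Quantum Cost Ablation Analysis

The table compares the shots per gradient for equal rates, with $L$ of order $\ln(1/\varepsilon)$ at fixed $p$.

| Model or method | Shots per gradient | Guarantee |
|---|---|---|
| Hyb-HANAS [1] | $2N_{\rm params}/(1-p_{\rm fail})$ | none |
| Parameter shift [2, 3] | $P^2/\varepsilon^2$ | every circuit and angle |
| Theorem 1 | $\Theta\big(\min\{P^2,(LP)^{3/2}/\sqrt p\}/\varepsilon^2\big)$ | every circuit and angle, with a matching lower bound |
| Theorem 2 | $O\big(L^2P/(p\varepsilon^2)\big)$ | every circuit, on average over angles |

**Weak noise.** When $pP=O(L_-^3)$, the lower bound is $\Omega(P^2/\varepsilon^2)$. Parameter shift is then optimal up to a constant among all protocols of Sec. 2.1. In this regime the cost is quadratic in the parameter count, whereas (1) counts a linear number of runs.

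**Crossover.** With our constants, Theorem 1 beats parameter shift once $pP>45K^3$, and Theorem 2 does so once $pP>9K^2$. The circuits searched in [1] have at most a few hundred rotations and lie well below the first threshold. For them, our contribution is the accuracy guarantee and the proof of optimal order.

**Damped signals.** Suppose the required error is $\varepsilon=\mathcal F\varepsilon_0$, for a fidelity $\mathcal F\le e^{-pP}$ and $\varepsilon_0\le1/200$. Then $L_-^3\ge pP$, and Theorem 1 gives $N^*=\Theta\big(P^2/(\mathcal F^2\varepsilon_0^2)\big)$. The saving thus concerns outputs that survive many faults, as the hard circuits' outputs do. For signals damped by the whole circuit's fidelity, the penalty is $\mathcal F^{-2}$, in place of the $\mathcal F^{-1}$ in (1).

**Componentwise accuracy.** Take equal rates, $A=\emptyset$ and $K=\lceil\ln(4/\varepsilon)/1.7\rceil\le S$. The first bound of Lemma 1, with Lemma 2, makes each component's bias at most $\varepsilon/2$. By (4), its second moment is at most $5K^{3/2}\sqrt{P/p}$. A median of means then estimates all $P$ derivatives within $\varepsilon$, with probability $1-\delta$, using

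$$O\big(\sqrt{P/p}\;K^{3/2}\,\varepsilon^{-2}\ln(2P/\delta)\big)$$

shots. This is sublinear in $P$.

**Scope.** The lower bound is a worst-case statement about black-box circuits with one scalar output. A known ansatz, a small light cone or access to an inverse circuit may allow lower costs. The upper bounds assume angle-independent noise with the stated dephasing floor. The constants are not optimized, and a logarithmic gap remains when $\ln(1/\varepsilon)\ll\ln\Delta$.

## 5 Conclusion

We replaced the gradient and noise factors of the Hyb-HANAS cost model by a shot count that is proved sufficient and, up to the stated factors, necessary. It is computed from calibration data and converts to seconds in the same way as the original. For circuits with a fixed dephasing floor, the optimal cost of a gradient grows as $P^{3/2}$, and at random angles a linear number of shots suffices on average. The main remaining tasks are to sharpen the constants and to test the estimator on hardware.
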